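\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qlim}{\mathbb{Q}^{LIM}_d}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\sr}{\mathrm{s}_{d,\rho}}
\newcommand{\qr}{\mathrm{q}_{\alpha,\rho}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}

\title{An elementary proof of point process convergence\\ for large inradii of Poisson--Laguerre tessellations}
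\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schulte and \v{S}varc Petr\'akov\'a showed that the large inradii of a Poisson--Laguerre tessellation with bounded weights, together with the nuclei and weights of their cells, converge after normalization to a Poisson process. We give a short, self-contained proof of this theorem. The normalizing shift is a quantile, the limiting intensity is read off from two first derivatives, and the Poisson limit follows by multiplying Laplace functionals over independent cubes. No Poisson approximation theorem is used. The same argument covers unbounded weights in the plane, without truncation and under a weaker exponential moment condition whose constant is optimal. We also derive their theorem for power-law weights from a law of large numbers for a single cell.
\end{abstract}

\noindent\textbf{MSC:} 60D05, 60F05, 60G55, 60G70

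\section{Introduction and main results}

This paper concerns those cells of a Poisson--Laguerre tessellation in a growing window that contain an unusually large ball around their nucleus. Poisson limit theorems for these cells were obtained by Schulte and \v{S}varc Petr\'akov\'a \cite{SSP}. Our aim is to prove them by simpler means, and we largely keep their notation.

Let $d\ge2$ and $\gamma>0$, let $\lambda_d$ be Lebesgue measure on $\R^d$, and let $M$ be a non-negative random variable with law $\Q$ and $\e M^d<\infty$. Consider a Poisson process $\eta$ on $\R^d\times[0,\infty)$ with intensity measure $\gamma\lambda_d\otimes\Q$. A point $\bfx=(x,s)\in\eta$ consists of a nucleus $x$ and a mark, or weight, $s$. Its Laguerre cell is
\[
L(\bfx,\eta):=\{w\in\R^d:\|w-x\|^2-s^2\le\|w-y\|^2-t^2\text{ for all }(y,t)\in\eta\}.
\]
The cells with interior points make up the Poisson--Laguerre tessellation, whose basic theory is due to Lautensack and Zuyev \cite{LZ}. The inradius $r(\bfx,\eta)$ is the largest radius of a ball with center $x$ inside $L(\bfx,\eta)$, and is zero if $x\notin L(\bfx,\eta)$.

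Fix a compact convex set $W\subseteq\R^d$ with $\lambda_d(W)=1$ and put $W_\rho:=\rho W$ for $\rho\ge1$. Let $v_d$ be the volume of the unit ball and $c_d:=2^dv_d$. We write $\Mp(\cE)$ for the locally finite counting measures on a space $\cE$, endowed with the vague topology, and $\dto$ for convergence in distribution as $\rho\to\infty$.

\begin{theorem}\label{thm:main}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(i)] $d\ge2$ and the support of $\Q$ is bounded, with maximum $A$;
\item[(ii)] $d=2$ and $\e e^{4v_2\gamma M^2}<\infty$.
\end{itemize}
Then there are real numbers $\{\sr\}_{\rho\ge1}$ for which the point processes
\[
\xi_\rho:=\sum_{\bfx=(x,s)\in\eta,\ x\in W_\rho}\delta_{(x/\rho,\ s,\ c_d\gamma r(\bfx,\eta)^d-\sr)}
\]
satisfy
\begin{equation}\label{eq:correct}
\lim_{\rho\to\infty}\e\,\xi_\rho\big(W\times[0,\infty)\times[a,\infty)\big)=e^{-a}\qquad\text{for all }a\in\R.
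\end{equation}
For every such choice, $\xi_\rho\dto\zeta_d$ in $\Mp(W\times[0,\infty)\times\R)$. Here $\zeta_d$ is a Poisson process with intensity measure $\lambda_d|_W\otimes\Qlim\otimes\K$, where $\K(\dx a)=e^{-a}\,\dx a$ and
\[
\Q^{LIM}_2(\dx s)=\frac{e^{2v_2\gamma s^2}}{\e e^{2v_2\gamma M^2}}\,\Q(\dx s),\qquad \Qlim=\delta_A\quad\text{for }d\ge3.
\]
\end{theorem}

As in \cite{SSP}, a family with property \eqref{eq:correct} is called a correct shift. Case (i) is the main theorem \cite[Theorem 1.1]{SSP}. Case (ii) contains \cite[Theorem 1.3]{SSP}, where $\e e^{(4v_2\gamma+\varepsilon)M^2}<\infty$ is required for some $\varepsilon>0$. The constant $4v_2\gamma$ cannot be lowered, see Example \ref{ex:sharp}.

Let $R_{\max,\rho}$ be the largest inradius among the cells with nucleus in $W_\rho$, attained at the point $(X_{\max,\rho},M_{\max,\rho})\in\eta$. Ties are broken by any measurable rule, and arbitrary values are assigned if $W_\rho$ contains no nucleus.

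\begin{cor}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, every correct shift satisfies
\[
\big(X_{\max,\rho}/\rho,\ M_{\max,\rho},\ c_d\gamma R_{\max,\rho}^d-\sr\big)\dto(X,M_d,G),
\]
where $X$, $M_d$ and $G$ are independent, $X$ is uniform on $W$, $M_d\sim\Qlim$ and $\p(G\le a)=\exp(-e^{-a})$.
\end{cor}

Constant marks yield the Poisson--Voronoi tessellation. In that case the Gumbel limit was found by Calka and Chenavier \cite{CC}, and point process versions were proved by Pianoforte and Schulte \cite{PS} and by Otto \cite{Otto}.

The remaining limit theorems of \cite{SSP}, namely Theorem 1.4 and Corollary 1.5 there, deal with heavy tails. Suppose that $t\mapsto\p(M>t)$ is regularly varying with index $-\alpha$. Put $\qr:=\gamma^{1/\alpha}\inf\{t\ge0:\p(M>t)\le\rho^{-d}\}$, which is positive for large $\rho$. We give $(0,\infty]$ the metric $|1/v-1/v'|$, and we discard points whose mark or inradius is zero from processes on $W\times(0,\infty]^2$.

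\begin{theorem}\label{thm:power}
Let the tail of $M$ be regularly varying with index $-\alpha$, where $\alpha>d$. Then
\[
\Xi_\rho:=\sum_{\bfx=(x,s)\in\eta,\ x\in W_\rho}\delta_{(x/\rho,\ s/\qr,\ r(\bfx,\eta)/\qr)}\dto\Psi_\alpha\qquad\text{in }\Mp(W\times(0,\infty]^2).
\]
Here $\Psi_\alpha$ is a Poisson process with intensity measure $\lambda_d|_W\otimes\K_\alpha$, and $\K_\alpha$ is the image of the measure $\alpha v^{-\alpha-1}\,\dx v$ on $(0,\infty)$ under $v\mapsto(v,v)$.
\end{theorem}

\begin{cor}\label{cor:power}
Under the assumptions of Theorem \ref{thm:power},
\[
\big(X_{\max,\rho}/\rho,\ M_{\max,\rho}/\qr,\ R_{\max,\rho}/\qr\big)\dto(X,F,F),
\]
where $X$ and $F$ are independent, $X$ is uniform on $W$ and $\p(F\le a)=\exp(-a^{-\alpha})$ for $a>0$.
\end{cor}

The proof in \cite{SSP} constructs a correct shift by expanding the exponent of a void probability to order $\lfloor d/2\rfloor$ and solving the resulting implicit equation. It then applies the Poisson process approximation theorem of Bobrowski, Schulte and Yogeshwaran \cite{BSY}, which rests on Stein's method. Unbounded planar marks need a further argument, in which the marks are truncated and the truncation is removed again.

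We avoid all three steps. First, the shift never has to be computed. Up to a vanishing error, the exponent of the void probability has a derivative in $c_d\gamma r^d$ that tends to one, and this makes a quantile a correct shift. The derivative in the squared mark then identifies $\Qlim$. Second, we cut the window into cubes and compute each inradius from the points of its own cube. The cubes are independent, so the Laplace functional becomes a product. Third, the cubes are so large that a light-tailed mark is very unlikely to reach the inner part of a cube from outside. Bounded and unbounded marks can therefore be treated together.

The ideas behind these steps are classical. Quantile normalization under a derivative condition goes back to von Mises and Gnedenko, see \cite[Section 1.1]{Res87}. Separated blocks combined with a bound on close pairs are Leadbetter's method for stationary sequences \cite[Chapters 3 and 5]{LLR}, and our product computation is the usual proof of Grigelionis' theorem on superpositions \cite{Gri}. For tessellations, Chenavier \cite{Che} combined a subdivision into cubes with the Chen--Stein method, while Hirsch, Kang and Owada \cite{HKO} used cube-by-cube nearest neighbor distances to study large deviations. From \cite{SSP} we keep the void probability formula, the overlap bound with factor $3/2$ for two large cells, and the idea of comparing inradii with heavy-tailed marks, which has a precursor for random graphs in \cite{BS}. What we need of these is proved below, and only textbook results are quoted.

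Section \ref{sec:pre} collects these textbook results and a formula for the inradius. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:light}, and Section \ref{sec:power} treats heavy tails.

\section{Preliminaries}\label{sec:pre}

\subsection{Point processes and their convergence}

Let $\cE$ be $W\times[0,\infty)\times\R$ or $W\times(0,\infty]^2$, and write $\mu f:=\int f\,\dx\mu$. Point processes $\Gamma_\rho$ on $\cE$ converge in distribution to a Poisson process with locally finite intensity measure $\mu$ if and only if
\begin{equation}\label{eq:laplace}
\lim_{\rho\to\infty}\e e^{-\Gamma_\rho f}=\exp\big(-\mu(1-e^{-f})\big)
\end{equation}
for all continuous $f:\cE\to[0,\infty)$ with compact support, see \cite[Theorem 23.16]{Kal} and \cite[Theorem 3.9]{LP}. We also use, for $k\in\{1,2\}$, the Mecke formula \cite[Chapter 4]{LP}. For measurable $g\ge0$ it reads
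\[
\e\sum_{\substack{\bfx_1,\dots,\bfx_k\in\eta\\ \text{distinct}}}g(\bfx_1,\dots,\bfx_k,\eta)
=\int\e g\Big(\bfx_1,\dots,\bfx_k,\eta+\sum_{i=1}^k\delta_{\bfx_i}\Big)\,\dx(\gamma\lambda_d\otimes\Q)^k(\bfx_1,\dots,\bfx_k).
\]

The rest of this subsection is needed only for the corollaries. If $U\subseteq\cE$ is open, then $\{\varphi:\varphi(U)=0\}$ is vaguely closed. Hence $\Gamma_\rho\dto\Gamma$ implies
\begin{equation}\label{eq:open}
\limsup_{\rho\to\infty}\p(\Gamma_\rho(U)=0)\le\p(\Gamma(U)=0).
\end{equation}
A top point of $\varphi\in\Mp(\cE)$ is a point of $\varphi$ whose last coordinate is maximal.

\begin{lemma}\label{lem:top}
Let $\Gamma_\rho\dto\Gamma$, where $\Gamma$ almost surely has a unique top point $T$. Let $T_\rho$ be random vectors such that for each $\varepsilon>0$ some compact $K\subseteq\cE$ satisfies
\[
\liminf_{\rho\to\infty}\p(T_\rho\text{ lies in }K\text{ and is a top point of }\Gamma_\rho)\ge1-\varepsilon.
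\]
Then $T_\rho\dto T$.
\end{lemma}

\begin{proof}
After changing $T_\rho$ on an event of vanishing probability, we may assume that $T_\rho\in\cE$. Along any sequence $\rho\to\infty$ the pairs $(\Gamma_\rho,T_\rho)$ are tight, so a subsequence converges in distribution to a pair $(\Gamma',T')$, with $\Gamma'$ distributed as $\Gamma$. If $\varphi_n\to\varphi$ vaguely, then the points of $\varphi$ are exactly the limits in $\cE$ of points of $\varphi_n$. Thus $\{(\varphi,y):y\text{ is a top point of }\varphi\}$ is closed. By the portmanteau theorem, $T'$ is almost surely the top point of $\Gamma'$, so it has the law of $T$.
\end{proof}

\subsection{Laguerre tessellations and their inradii}

The inequality $\|w-x\|^2-s^2\le\|w-y\|^2-t^2$ is equivalent to $2\langle w-x,y-x\rangle\le\|y-x\|^2+s^2-t^2$, which defines a half-space. The nuclei of $\eta$ are almost surely distinct. Taking the distances from $x$ to the complements of these half-spaces therefore gives, for $\varphi=\eta$,
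\begin{equation}\label{eq:r}
r((x,s),\varphi)=\inf_{(y,t)\in\varphi,\ y\ne x}\frac{(\|y-x\|^2+s^2-t^2)^+}{2\|y-x\|}.
\end{equation}
We use \eqref{eq:r} as the definition of $r$ for every configuration $\varphi$, whether or not it contains $(x,s)$, with $\inf\emptyset=\infty$. The random variable $R(s):=r((0,s),\eta)$ is non-decreasing in $s$, and by stationarity it has the law of $r((x,s),\eta+\delta_{(x,s)})$ for every $x$.

\begin{lemma}\label{lem:void}
Let $u>0$ and $0\le s\le u$.
\begin{itemize}
\item[a)] If $r((x,s),\varphi)\ge u$, then $\varphi$ has no nucleus in the shell
\[
S(x,s,u):=\{y\in\R^d:s^2/u<\|y-x\|<2u-s^2/u\}.
\]
\item[b)] One has
\[
\Big|\log\p(R(s)\ge u)+\gamma v_d\,\e\big(u+\sqrt{u^2+M^2-s^2}\,\big)^d\Big|\le\gamma v_d(s^2/u)^d.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:r}, we have $r((x,s),\varphi)\ge u$ if and only if no $(y,t)\in\varphi$ with $y\neq x$ satisfies
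\[
\big|\,\|y-x\|-u\,\big|<\sqrt{u^2+t^2-s^2}.
\]
The square root is at least $\sqrt{u^2-s^2}\ge u-s^2/u$, which gives a). It also shows that, for fixed $t$, the excluded locations $y$ form a ball of radius $u+\sqrt{u^2+t^2-s^2}$ minus a possibly empty ball of radius at most $s^2/u$. Integrating over $t$ and using the Poisson void probability yields b).
\end{proof}

\section{The bounded and the light-tailed case}\label{sec:light}

The assumptions of Theorem \ref{thm:main} are in force throughout this section. For $d=2$, condition (i) is a special case of (ii).

\subsection{Existence of a correct shift and convergence of the intensity measure}

For $s\ge0$, $z\in\R$ and $b\in[0,\infty]$ put
\[
p(s,z):=\p(c_d\gamma R(s)^d\ge z),\qquad p_b(z):=\int_{[0,b]}p(s,z)\,\Q(\dx s),\qquad p(z):=p_\infty(z),
\]
where $[0,b]$ means $[0,\infty)$ if $b=\infty$. By the Mecke formula, $\xi_\rho$ has intensity measure $\lambda_d|_W\otimes\nu_\rho$, where
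\begin{equation}\label{eq:nu}
\nu_\rho([0,b]\times[a,\infty))=\gamma\rho^d\,p_b(\sr+a).
\end{equation}

\begin{lemma}\label{lem:tail}
As $z\to\infty$, one has $\log p(z)\sim-z$ and
\begin{equation}\label{eq:ratio}
\frac{p_b(z+a)}{p(z)}\longrightarrow e^{-a}\,\Qlim([0,b])\qquad\text{for all }a\in\R,\ b\in[0,\infty].
\end{equation}
\end{lemma}

\begin{proof}
Define $u>0$ by $z=c_d\gamma u^d$. By Lemma \ref{lem:void} b), uniformly for bounded $s$,
\begin{equation}\label{eq:V}
-\log p(s,z)=V(s,z)+o(1),\qquad V(s,z):=z\,\e h(\Delta),\qquad\Delta:=\frac{M^2-s^2}{u^2},
\end{equation}
where $h(w):=2^{-d}(1+\sqrt{1+w})^d$. Note that $h(0)=1$ and $h'(0)=d/4$.

Let first $d\ge3$. For $s\in[0,A]$ we have $|\Delta|\le A^2/u^2\to0$, whereas $z/u^2\to\infty$. Hence, uniformly in $s\in[0,A]$, we have $V(s,z)\sim z$ and
\[
\frac{\partial V}{\partial z}=\e\Big[h(\Delta)-\frac2d\,\Delta h'(\Delta)\Big]\longrightarrow1,\qquad
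\frac{\partial V}{\partial(s^2)}=-\frac{z}{u^2}\,\e h'(\Delta)\longrightarrow-\infty.
\]
In particular $\log p(z)\sim-z$. By the first derivative, $p(s,z+a)/p(s,z)\to e^{-a}$ uniformly in $s\in[0,A]$, which proves \eqref{eq:ratio} for $b\ge A$. For $b<A$ choose $b'\in(b,A)$, so that $\Q([b',A])>0$. The two derivatives give $V(b,z+a)-V(b',z)\to\infty$. As $p(s,z)$ is non-decreasing in $s$, we conclude that
\[
\frac{p_b(z+a)}{p(z)}\le\frac{p(b,z+a)}{\Q([b',A])\,p(b',z)}\longrightarrow0.
\]

Now let $d=2$. Then $z/u^2=4v_2\gamma$ is constant, and $|h(w)-1|\le|w|$ for $w\ge-1$. By dominated convergence, $V(s,z)-z\to2v_2\gamma(\e M^2-s^2)$ for every $s\geq0$. Moreover,
\begin{equation}\label{eq:dom}
e^zp(s,z)\le e^{4v_2\gamma s^2}\qquad\text{for all }s\ge0,\ z>0.
\end{equation}
For $s>u$ this is trivial, and for $s\le u$ it follows from Lemma \ref{lem:void} a), since $S(0,s,u)$ has area $4v_2(u^2-s^2)$. By (ii) we may apply dominated convergence once more and obtain
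\begin{equation}\label{eq:plane}
e^zp_b(z)\longrightarrow\int_{[0,b]}e^{2v_2\gamma(s^2-\e M^2)}\,\Q(\dx s)\qquad\text{for all }b\in[0,\infty].
\end{equation}
Both assertions follow.
\end{proof}

\begin{prop}\label{prop:shift}
A family $\{\sr\}_{\rho\ge1}$ is a correct shift if and only if $\gamma\rho^dp(\sr)\to1$, and such families exist. For each of them, $\sr\sim\log\rho^d$ and $\nu_\rho\to\Qlim\otimes\K$ weakly on $[0,\infty)\times[a,\infty)$ for every $a\in\R$.
\end{prop}

\begin{proof}
The function $p$ is non-increasing, and by Lemma \ref{lem:tail} it is positive and tends to zero. The condition $\gamma\rho^dp(\sr)\to1$ is \eqref{eq:correct} for $a=0$. It forces $\sr\to\infty$, so Lemma \ref{lem:tail} and \eqref{eq:nu} give $\sr\sim\log\rho^d$ and
\[
\nu_\rho([0,b]\times[a,\infty))\longrightarrow e^{-a}\,\Qlim([0,b])\qquad\text{for all }a\in\R,\ b\in[0,\infty].
\]
This contains \eqref{eq:correct}. It is also convergence of distribution functions and total masses, and so implies the weak convergence.

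For the existence take $\sr:=\inf\{z\ge0:\gamma\rho^dp(z)\le1\}$, which tends to infinity. For $\varepsilon>0$ and large $\rho$,
\[
p(\sr+\varepsilon)\le(\gamma\rho^d)^{-1}\le p(\sr-\varepsilon).
\]
Divide by $p(\sr)$, apply \eqref{eq:ratio} with $b=\infty$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a correct shift and a continuous function $f\ge0$ on $W\times[0,\infty)\times\R$ that vanishes outside $W\times[0,b]\times[-b,b]$ for some $b\in(0,\infty)$. For $\bfx=(x,s)$ with $x\in W_\rho$ write
\[
f_\rho(\bfx,\varphi):=f\big(x/\rho,\ s,\ c_d\gamma r(\bfx,\varphi)^d-\sr\big),
\]
with the value zero if $r(\bfx,\varphi)=\infty$.

Let $\rho$ be large and $\ell:=\log\rho$. Partition $\R^d$ into a grid of cubes of side $\ell^2$, and let $C_1,\dots,C_n$ be those contained in $W_\rho$, so that $n\le\rho^d$. The core $D_j$ of $C_j$ is the concentric cube of side $\ell^2-2\ell$. Since $\ell\to\infty$, $\ell^2/\rho\to0$ and $\lambda_d(\partial W)=0$,
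\begin{equation}\label{eq:cores}
\kappa_\rho:=\lambda_d\big(W\setminus\rho^{-1}(D_1\cup\dots\cup D_n)\big)\longrightarrow0.
\end{equation}
Let $\eta_j$ be the restriction of $\eta$ to $C_j\times[0,\infty)$ and put
\[
Y_j:=\sum_{\bfx\in\eta,\ x\in D_j}f_\rho(\bfx,\eta),\qquad Y_j':=\sum_{\bfx\in\eta,\ x\in D_j}f_\rho(\bfx,\eta_j).
\]
The variables $Y'_1,\dots,Y'_n$ are independent, because $Y_j'$ depends only on $\eta_j$. Let $N_j$ be the number of non-zero terms in $Y_j$.

\begin{lemma}\label{lem:cube}
Uniformly in $j$, one has $\p(Y_j\ne Y_j')=o(\rho^{-d})$ and $\e[N_j(N_j-1)]=o(\rho^{-d})$.
\end{lemma}

\begin{proof}
Under either (i) or (ii), $\e e^{4v_2\gamma M^2}$ is finite. By the Cauchy--Schwarz and Markov inequalities, the expected number of points $(y,t)\in\eta$ with $\ell\le\operatorname{dist}(y,D_j)\le2t$ is therefore at most
\[
\gamma\,\e\big[(\ell^2+4M)^d\,\mathbf{1}\{2M\ge\ell\}\big]=O\big(\ell^{2d}e^{-v_2\gamma\ell^2/2}\big)=o(\rho^{-d}).
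\]
Suppose that there is no such point, and let $x\in D_j$. Every $(y,t)\in\eta$ with $y\notin C_j$ then satisfies $\|y-x\|\ge\max\{\ell,2t\}$, so its term in \eqref{eq:r} is at least $3\ell/8$. Thus $r(\bfx,\eta)$ and $r(\bfx,\eta_j)$ are either equal or both at least $3\ell/8$. In the second case $f_\rho(\bfx,\eta)=f_\rho(\bfx,\eta_j)=0$ for large $\rho$, since $\sr=O(\ell)$ and $d\ge2$. Hence $Y_j=Y_j'$, which proves the first claim.

For the second claim define $u$ by $c_d\gamma u^d=\sr-b$, so that $u\ge b$ for large $\rho$. A non-zero term requires a mark of at most $b$ and an inradius of at least $u$. Suppose that $\bfx=(x,s)$ and $\bfy=(y,t)$, with $x\neq y$, both have these properties in $\eta+\delta_{\bfx}+\delta_{\bfy}$. The terms that they contribute to each other's inradius in \eqref{eq:r} are at least $u$ and add up to $\|x-y\|$, so $\|x-y\|\ge2u$. By Lemma \ref{lem:void} a), $\eta$ has no nucleus in $S(x,b,u)\cup S(y,b,u)$. The half of $S(y,b,u)$ on which $\langle\,\cdot-y,y-x\rangle\ge0$ has distance at least $2u$ from $x$ and so misses $S(x,b,u)$. The union thus has volume at least $\frac32\lambda_d(S(0,b,u))$. Since $\gamma\lambda_d(S(0,b,u))\sim c_d\gamma u^d\sim\log\rho^d$, the Mecke formula gives
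\[
\e[N_j(N_j-1)]\le\gamma^2\ell^{4d}\exp\Big(-\frac32\gamma\lambda_d(S(0,b,u))\Big)=\rho^{-3d/2+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A correct shift exists by Proposition \ref{prop:shift}, so it remains to check \eqref{eq:laplace}. Put
\[
m_j:=\e\sum_{\bfx\in\eta,\ x\in D_j}\big(1-e^{-f_\rho(\bfx,\eta)}\big)=\int_{\rho^{-1}D_j}\nu_\rho\big(1-e^{-f(x,\cdot,\cdot)}\big)\,\dx x.
\]
By Proposition \ref{prop:shift}, the integrand on the right is uniformly bounded for large $\rho$ and converges for every $x\in W$. Hence $m_j=O(\ell^{2d}\rho^{-d})$, so that $m_j^2=o(\rho^{-d})$ uniformly in $j$. By \eqref{eq:cores} and dominated convergence,
\[
\sum_{j=1}^nm_j\longrightarrow m:=(\lambda_d|_W\otimes\Qlim\otimes\K)(1-e^{-f}).
\]
The random sum in the definition of $m_j$ equals $1-e^{-Y_j}$ if $N_j\le1$, and both quantities always lie in $[0,N_j]$. They therefore differ by at most $N_j(N_j-1)$. Lemma \ref{lem:cube} now yields, uniformly in $j$,
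\[
\e e^{-Y_j'}=\e e^{-Y_j}+o(\rho^{-d})=1-m_j+o(\rho^{-d})=\exp\big(-m_j+o(\rho^{-d})\big).
\]
Multiplying over the $n\le\rho^d$ independent cubes gives $\e e^{-(Y_1'+\dots+Y_n')}\to e^{-m}$. Finally, by \eqref{eq:cores} and Lemma \ref{lem:cube},
\[
\p(\xi_\rho f\ne Y_1'+\dots+Y_n')\le\kappa_\rho\,\nu_\rho([0,b]\times[-b,b])+\sum_{j=1}^n\p(Y_j\ne Y_j')\longrightarrow0.
\]
Thus $\e e^{-\xi_\rho f}\to e^{-m}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The process $\zeta_d$ arises from a Poisson process on $\R$ with intensity measure $\K$ by attaching independent copies of $(X,M_d)$ to its points. So it has a unique top point, distributed as $(X,M_d,G)$. Given $\varepsilon>0$, choose $a$ with $\exp(-e^{-a})<\varepsilon/2$. By \eqref{eq:open}, for large $\rho$ the process $\xi_\rho$ has a point with last coordinate above $a$ with probability at least $1-\varepsilon/2$. By Proposition \ref{prop:shift} there is a $b$ such that, for large $\rho$, the expected number of such points outside $K:=W\times[0,b]\times[a,b]$ is below $\varepsilon/2$. Now Lemma \ref{lem:top} applies.
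\end{proof}

\subsection{Examples of correct shifts}

The explicit shifts in \cite[Proposition 3.2]{SSP} were not needed above, but they follow quickly from the criterion in Proposition \ref{prop:shift}.

\begin{example}
For $d=2$, the limit \eqref{eq:plane} shows that $\mathrm{s}_{2,\rho}=\log(\gamma\rho^2)+\log\e e^{2v_2\gamma(M^2-\e M^2)}$ is a correct shift. For $d=3$ we have $z/u^4\to0$, so inserting $h(w)=1+3w/4+O(w^2)$ into \eqref{eq:V} gives
\[
\log p(z)=-z+\psi(z^{1/3})+o(1),\qquad\psi(v):=\log\e\exp\big(3(v_3\gamma)^{2/3}v\,(M^2-\e M^2)\big).
\]
The function $\psi$ is Lipschitz because $M$ is bounded. Hence $\mathrm{s}_{3,\rho}=\log(\gamma\rho^3)+\psi((\log\rho^3)^{1/3})$ satisfies $\mathrm{s}_{3,\rho}^{1/3}-(\log\rho^3)^{1/3}\to0$ and is a correct shift.
\end{example}

\section{Proof of Theorem \ref{thm:power}}\label{sec:power}

The heavy-tailed case rests on a law of large numbers for a single cell, which needs only the standing assumption $\e M^d<\infty$.

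\begin{lemma}\label{lem:lln}
As $s\to\infty$, $R(s)/s\to1$ in probability.
\end{lemma}

\begin{proof}
For $\theta>1$ the volume of $S(0,s,\theta s)$ tends to infinity, so $\p(R(s)\ge\theta s)\to0$ by Lemma \ref{lem:void} a). For the lower bound let $\delta\in(0,1)$. The number of points $(y,t)\in\eta$ with $t>\delta\|y\|$ has the finite mean $\gamma v_d\delta^{-d}\e M^d$. The terms of these finitely many points in \eqref{eq:r} grow quadratically in $s$, and every other term is at least
\[
\frac{(1-\delta^2)\|y\|^2+s^2}{2\|y\|}\ge s\sqrt{1-\delta^2}.
\]
Thus $\liminf_{s\to\infty}R(s)/s\ge\sqrt{1-\delta^2}$ almost surely, and we let $\delta\to0$.
\end{proof}

Write $q:=\qr$. Regular variation gives, for all $a>0$,
\begin{equation}\label{eq:rv}
\gamma\rho^d\,\p(M>aq)\longrightarrow a^{-\alpha}\qquad\text{and}\qquad q=\rho^{d/\alpha+o(1)},
\end{equation}
see \cite[Proposition 2.6, Theorem 3.6 and Remark 3.3]{Res07}.

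\begin{proof}[Proof of Theorem \ref{thm:power}]
The points $(x/\rho,s/q,s/q)$ with $(x,s)\in\eta$ and $x\in W_\rho$ form a Poisson process $\Theta_\rho$. By \eqref{eq:rv} its intensity measure converges vaguely to $\lambda_d|_W\otimes\K_\alpha$, so $\Theta_\rho$ satisfies \eqref{eq:laplace} with this limit.

Let $f\ge0$ be continuous with compact support in $W\times(a,\infty]^2$ for some $a>0$, and extend it by zero to $W\times[0,\infty]^2$. The function
\[
\omega(\theta):=\sup\{|f(x,v,\theta v)-f(x,v,v)|:x\in W,\ a<v<\infty\},\qquad\theta\ge0,
\]
is bounded, and it tends to zero as $\theta\to1$ because $f$ is uniformly continuous. The Mecke formula, \eqref{eq:rv} and Lemma \ref{lem:lln} give
\[
\e|\Xi_\rho f-\Theta_\rho f|\le\gamma\rho^d\,\p(M>aq)\,\sup_{s>aq}\e\,\omega(R(s)/s)\longrightarrow0.
\]
Hence \eqref{eq:laplace} holds for $\Xi_\rho$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
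The unique top point of $\Psi_\alpha$ is distributed as $(X,F,F)$. Given $\varepsilon>0$, choose $a>0$ with $\exp(-(2a)^{-\alpha})<\varepsilon$. By \eqref{eq:open}, $\p(R_{\max,\rho}>2aq)\ge1-\varepsilon$ for large $\rho$. By Lemma \ref{lem:void} a), the expected number of nuclei in $W_\rho$ with mark at most $aq$ and inradius at least $2aq$ is bounded by
\[
\gamma\rho^d\exp\big(-\gamma\lambda_d(S(0,aq,2aq))\big)\le\gamma\rho^d\exp\big(-\gamma v_d(aq)^d\big),
\]
which tends to zero by \eqref{eq:rv}. So Lemma \ref{lem:top} applies with $K=W\times[a,\infty]^2$.
\end{proof}

Lemma \ref{lem:lln} also shows that the constant in condition (ii) of Theorem \ref{thm:main} is optimal.

\begin{example}\label{ex:sharp}
Let $d=2$ and $\p(M>t)=e^{-\beta t^2}$ with $0<\beta<4v_2\gamma$. Choose $\theta>1$ with $\beta\theta^2<4v_2\gamma$. With $z=4v_2\gamma u^2\to\infty$, Lemma \ref{lem:lln} gives
\[
e^zp(z)\ge e^z\,\p(M>\theta u)\,\p(R(\theta u)\ge u)\longrightarrow\infty.
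\]
The bound \eqref{eq:dom} did not use (ii), so $e^zp_b(z)$ stays bounded for each finite $b$. By \eqref{eq:nu}, any shift satisfying \eqref{eq:correct} therefore has $\nu_\rho([0,b]\times[a,\infty))\to0$ for all finite $a$ and $b$, and $\xi_\rho$ converges to the empty process. The conclusion of Theorem \ref{thm:main} thus fails, although $\e e^{\beta'M^2}<\infty$ for all $\beta'<\beta$.
\end{example}

\end{document}
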